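\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Structure functions of a vortex filament model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Flandoli--Gubinelli estimates for the structure
functions of a Poisson field of Brownian vortex filaments, in a sharp form
with matching upper and lower bounds. As originally stated, the upper bound
lacks a term and fails for some admissible parameter measures. We determine
exactly when it holds.
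\end{abstract}

\section{Introduction}

Statistical theories of turbulence predict how the moments $S_p(\eps)$ of a
velocity increment over a distance $\eps$ behave as $\eps\to0$. The prediction
is a power $\eps^{\zeta_p}$, with $\zeta_p=p/3$ in Kolmogorov's theory (K41)
and
\[
\zeta_p=\inf_h\,[hp+3-D(h)]
\]
in the multifractal theory of Parisi and Frisch; see \cite{Frisch}. Building on
Chorin's picture of vortices as random paths \cite{Chorin}, Flandoli and
Gubinelli \cite{FG} constructed a random velocity field for which such laws can
be proved. It is a Poisson superposition of Brownian filaments whose intensity
$U$, thickness $\ell$ and length $T$ are drawn from a measure $\gamma$. Put
\[
G_p(\eps)=\gamma\Big[U^p\Big(1\wedge\frac{\eps}{\ell}\Big)^p\ell T\Big].
\]
Their main theorem \cite[Theorem 1]{FG} states that, if
$\gamma(U^q\ell T)<\infty$ for all $q>1$, then for even $p\ge2$ and $0<\eps<1$
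\begin{equation}\label{FG}
c_p\,\gamma\big[U^p\ell T\,1_{\ell<\eps}\big]\le S_p^{\parallel}(\eps)
\le S_p(\eps)\le C_p\,G_p(\eps),
\end{equation}
where $S_p^{\parallel}$ refers to the longitudinal component of the increment.
(We quote the preprint of July 2004 throughout, and have not compared it with
the journal text.)

In this note we prove, by a much shorter argument, that
\begin{equation}\label{sharp}
S_p^{\parallel}(\eps)\asymp S_p(\eps)\asymp G_p(\eps)+G_2(\eps)^{p/2},
\end{equation}
where $\asymp$ means comparable up to constants independent of $\eps$. The term
$G_2^{p/2}$ cannot be removed: \emph{for $p\ge4$ the last inequality of
\eqref{FG} is false in the stated generality}, as Remark \ref{counter} shows.
Since \eqref{sharp} is two-sided, it contains \eqref{FG} in every case in which
\eqref{FG} is true. It gives the lower bound for all admissible $\gamma$, and
the upper bound exactly when $G_2^{p/2}\le CG_p$. The K41 law follows, and so
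does the multifractal law in the natural range $D\le3$.

The proof in \cite{FG} treats the filaments one at a time by the
Burkholder--Davis--Gundy inequality. It estimates occupation times of balls
through entrance times, and passes from balls to the Biot--Savart kernel by two
multiscale decompositions. For the lower bound it also cancels odd moments by
time reversal, which requires the identification of It\^o and Stratonovich
integrals. We keep the idea of reducing the problem to a quadratic variation,
and make two changes. First, we regard the whole field as one martingale. Its
bracket is a Poisson sum of nonnegative terms, so nothing has to be cancelled.
Second, we apply Kac's moment formula directly to the squared increment of the
kernel. One identity then yields both bounds at all scales, with no entrance
times and no decomposition of the kernel.

The tools are classical. For Kac's formula see \cite{Kac,FP}; the upper bound
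we draw from it is Khas'minskii's argument \cite{Kh}. Lemma \ref{poisson} is
the Poisson form of Rosenthal's inequality for nonnegative variables
\cite{Ros}, and the passage from a sum to its square function is a standard way
to prove such inequalities, cf.\ \cite{Bur}. We prove the versions we need.
Among later works, \cite{FGHR} uses the model in a study of K41 scaling at
order two, and \cite{FH} computes the covariance of a noise built from the same
filaments. We know of no treatment of \eqref{FG} for general $p$ other than
\cite{FG}.

The proof of \eqref{sharp} consists of Lemma \ref{poisson} and Sections
\ref{secproof} and \ref{secaux}.

\subsection{One filament and its kernel}

We write $\times$ for the vector product, $\wedge$ for the minimum and $B_r$
for the ball of radius $r$ about the origin of $\R^3$. A unit vector $e$ is
fixed throughout.

Let $\rho$ be a bounded measurable radial function supported in $B_1$. We
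exclude the trivial case $\rho=0$ a.e., in which the field vanishes. A filament
is a quadruple $\xi=(U,\ell,T,X)$, where $X$ is a Brownian path in $\R^3$. Its
velocity at $x$ is the It\^o integral
\begin{equation}\label{single}
u^{\xi}(x)=\frac{U}{\ell^2}\int_0^T K_\ell(x-X_t)\times dX_t,\qquad
K_\ell(y)=\frac1{4\pi}\int\rho\Big(\frac w\ell\Big)\frac{y-w}{|y-w|^3}\,dw,
\end{equation}
as in \cite[Section 2.3]{FG}. We have $K_\ell(y)=\ell K(y/\ell)$ where, by
Newton's theorem on radial densities,
\[
K(y)=Q(|y|)\frac{y}{4\pi|y|^3},\qquad Q(r)=\int_{B_r}\rho(w)\,dw .
\]
Only two properties of $K$ will be used. Since $|Q(r)|\le C(r\wedge1)^3$ and
$|Q'(r)|\le Cr^2\,1_{r\le1}$ a.e., the function $K$ is Lipschitz and
\begin{equation}\label{decay}
|K(y)|+|\nabla K(y)|\le C(1+|y|)^{-2}\quad\text{a.e.}
\end{equation}
Since $Q'(|y|)=4\pi|y|^2\rho(y)$ a.e., the continuous function $Q$ does not
vanish identically on $[0,1]$, and therefore
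\begin{equation}\label{nonzero}
\kappa:=\|e\times K\|_{L^2(B_1)}>0 .
\end{equation}

\section{The Poisson field of filaments}

\subsection{The random measure}

Let $\gamma$ be a $\sigma$-finite measure on
$\{(U,\ell,T):U\ge0,\ 0<\ell\le\sqrt T\le1\}$. Let $\W_y$ be the Wiener measure
on $C([0,\infty);\R^3)$ with starting point $y$, and let
$\W=\int_{\R^3}\W_y\,dy$. A measure and its integral are denoted by the same
symbol. The filaments are the atoms of a Poisson random measure
$\mu=\sum_\alpha\delta_{\xi^\alpha}$ with intensity $\nu=\gamma\otimes\W$.

By the marking theorem \cite[Chapter 5]{LP} we may build $\mu$ in two steps.
First take Poisson points $(U^\alpha,\ell^\alpha,T^\alpha,X_0^\alpha)$ with
intensity $\gamma\otimes dy$. Then set $X^\alpha=X_0^\alpha+\beta^\alpha$, where
the $\beta^\alpha$ are standard Brownian motions, independent of each other and
of the points. Martingales will refer to the filtration generated, at time $t$,
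by all the points and by all the $\beta^\alpha$ up to time $t$.

\subsection{Moments of nonnegative sums}

We use the standard fact that the factorial moment measures of $\mu$ are the
powers of $\nu$ \cite[Chapter 4]{LP}: for measurable $\psi_i\ge0$,
\begin{equation}\label{factorial}
E\sum_{\alpha_1,\dots,\alpha_j\text{ distinct}}
\psi_1(\xi^{\alpha_1})\cdots\psi_j(\xi^{\alpha_j})
=\nu(\psi_1)\cdots\nu(\psi_j).
\end{equation}

\begin{lemma}\label{poisson}
For each integer $n\ge1$ there is $C_n$ such that, for all measurable
$\varphi\ge0$,
\[
\tfrac12\big[\nu(\varphi^n)+\nu(\varphi)^n\big]\le E\big[\mu(\varphi)^n\big]
\le C_n\big[\nu(\varphi^n)+\nu(\varphi)^n\big].
\]
\end{lemma}

\begin{proof}
Expand the power and group together the indices which coincide. By
\eqref{factorial},
\[
E\big[\mu(\varphi)^n\big]=\sum_{\pi}\prod_{J\in\pi}\nu\big(\varphi^{|J|}\big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Let $m$ be the larger
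of $\|\varphi\|_{L^1(\nu)}$ and $\|\varphi\|_{L^n(\nu)}$. By H\"older's
inequality, $\|\varphi\|_{L^k(\nu)}\le m$ for $1\le k\le n$, so every term lies
in $[0,m^n]$. The term of either the finest or the coarsest partition equals
$m^n$.
\end{proof}

\subsection{The velocity field as a martingale}\label{secfield}

Assume $\gamma(U^2\ell T)<\infty$ and set
\[
u(x)=\sum_\alpha u^{\xi^\alpha}(x).
\]
Stopping the integral \eqref{single} at $t\wedge T$ exhibits each term as the
value at $t=1$ of a continuous local martingale. Different terms have zero
mutual bracket, because they are driven by independent Brownian motions. Under
$\W$, each $X_t$ is distributed according to Lebesgue measure. Hence the It\^o
isometry and \eqref{factorial} with $j=1$ give
\[
\sum_\alpha E|u^{\xi^\alpha}(x)|^2
=2\gamma\big[U^2\ell^{-4}T\,\|K_\ell\|_2^2\big]
=2\|K\|_2^2\,\gamma(U^2\ell T)<\infty .
\]
So the series converges in $L^2$, and \emph{$u(x)$ is the final value of a
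continuous square integrable martingale, starting at zero, whose bracket is the
sum of the brackets of the single filaments.}

This is the field of \cite{FG}. It equals $\int u^\xi(x)\,\mu(d\xi)$ whenever
that integral converges absolutely. In all cases, by the same computation, it
is the $L^2$ limit as $\eta\to0$ and $R\to\infty$ of the localized sums over
$\{\ell>\eta,\ |X_0|\le R\}$ of \cite[Section 2.4]{FG}.

\section{Structure functions}

For even $p\ge2$ and $\eps>0$, the longitudinal and the full structure function
are
\[
S_p^{\parallel}(\eps)=E\big[\langle u(x+\eps e)-u(x),e\rangle^p\big],\qquad
S_p(\eps)=E\big[|u(x+\eps e)-u(x)|^p\big].
\]
They do not depend on $x$ or $e$, since $\rho$ is radial and $\W$ is invariant
under translations and rotations. Clearly $S_p^{\parallel}\le S_p$.

\subsection{The main estimate}

\begin{theorem}\label{main}
Let $p\ge2$ be an even integer. There are constants $c,C>0$, depending only on
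$p$ and $\rho$, such that whenever $\gamma[(U^2+U^p)\ell T]<\infty$ and
$\eps>0$,
\[
c\big[G_p(\eps)+G_2(\eps)^{p/2}\big]\le S_p^{\parallel}(\eps)\le S_p(\eps)
\le C\big[G_p(\eps)+G_2(\eps)^{p/2}\big].
\]
\end{theorem}

The proof is in Section \ref{secproof}. Informally, $G_p$ accounts for
increments produced by a single filament, and $G_2^{p/2}$ for the Gaussian
fluctuation produced by many filaments together. For the original statement we
obtain the following.

\begin{corollary}\label{cor}
Assume $\gamma(U^q\ell T)<\infty$ for all $q>1$, and let $p\ge2$ be even. The
lower bound in \eqref{FG} holds. The upper bound in \eqref{FG} holds for some
$C_p$ if and only if there is a constant $C'$ such that
\begin{equation}\label{cond}
G_2(\eps)^{p/2}\le C'G_p(\eps)\qquad\text{for all }\eps\in(0,1).
\end{equation}
This condition is satisfied if $p=2$, and for every $p$ if
$\gamma(\ell T)<\infty$.
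\end{corollary}

\begin{proof}
Since $G_p(\eps)\ge\gamma[U^p\ell T1_{\ell<\eps}]$, the first two claims follow
from Theorem \ref{main}. For the last one, H\"older's inequality for the
measure $\ell T\,d\gamma$ gives $G_2^{p/2}\le\gamma(\ell T)^{p/2-1}G_p$.
\end{proof}

\subsection{Examples: K41 and multifractal scaling}

The examples of \cite{FG} are the measures
\[
d\gamma=\int_I\delta_{\ell^h}(dU)\,\delta_{\ell^{a(h)}}(dT)\,
\ell^{-b(h)}d\ell\;\theta(dh),\qquad 0<\ell\le1,
\]
where $\theta$ is a probability measure on an interval $I\subset\R_+$ and
$0\le a\le2$. Put $D=b-a+1$ and $z_p(h)=hp+3-D(h)$. Then
\begin{equation}\label{Gmulti}
G_p(\eps)=\int_I\int_0^1\Big(1\wedge\frac\eps\ell\Big)^p
\ell^{\,z_p(h)-1}\,d\ell\;\theta(dh).
\end{equation}
We take $\eps<1$ and keep the assumption of Corollary \ref{cor}, which forces
$z_p>0$ $\theta$-a.e.

For K41 one chooses $\theta=\delta_{1/3}$ and $D(1/3)=3$. Then \eqref{Gmulti}
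gives $G_p(\eps)\asymp\eps^{p/3}$. Thus \eqref{cond} holds, although
$\gamma(\ell T)=\infty$, and $S_p^\parallel\asymp S_p\asymp\eps^{p/3}$.

For general $\theta$ we claim that
\[
\lim_{\eps\to0}\frac{\log G_p(\eps)}{\log\eps}
=g_p:=p\wedge\essinf_{\theta}z_p .
\]
From above, $G_p\le\gamma(U^p\ell T)$, and for $0<s<g_p$ the inequality
$(1\wedge\eps/\ell)^p\le(\eps/\ell)^s$ gives $G_p\le\eps^s/(g_p-s)$. From
below, $G_p\ge\eps^p\gamma(U^p\ell T)$, and for every $s>0$ the region
$\ell<\eps$ gives $G_p\ge\theta(z_p\le s)\,\eps^s/s$. This proves the claim.
By Theorem \ref{main}, both structure functions have the exponent
\[
\zeta_p=g_p\wedge\frac p2\,g_2 .
\]
If $D\le3$, as is natural for a dimension, then $\frac p2z_2\ge z_p$, and so
\[
\zeta_p=p\wedge\essinf_\theta\,[hp+3-D(h)].
\]
This is the multifractal formula. The truncation at $p$, absent from
\cite{FG}, is necessary because $S_p(\eps)\ge c\,\eps^p\gamma(U^p\ell T)$.

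\begin{remark}\label{counter}
Take $\theta=\delta_1$, $a=2$ and $b=5$, so that $D=4$. For every $q>1$,
\[
\gamma(U^q\ell T)=\frac1{q-1},\qquad
\gamma[U^q\ell T1_{\ell<\eps}]=\frac{\eps^{q-1}}{q-1},\qquad
G_q(\eps)=\frac{q\,\eps^{q-1}}{q-1}-\eps^q .
\]
The hypothesis of \eqref{FG} is satisfied. Its lower bound at order two and
Jensen's inequality give $S_p\ge S_2^{p/2}\ge c\,\eps^{p/2}$, while its upper
bound would give $S_p\le C\eps^{p-1}$. For $p\ge4$ these are incompatible, even
with constants depending on $\gamma$. The term $G_2^{p/2}$ is lost in the proof
of \cite[Lemma 2]{FG}, where the inequality
$\nu(|\varphi|^k)\le\nu(|\varphi|^p)^{k/p}$, valid for probability measures, is
applied to the infinite measure $\nu$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{secproof}

Write $p=2n$. In this section $k\in\{1,n\}$, and all constants depend only on
$p$ and $\rho$. For a unit vector $v$ and $\lambda>0$ set
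\[
f_{\lambda,v}(y)=\big|v\times\big(K(y+\lambda e)-K(y)\big)\big|^2 .
\]
By Section \ref{secfield} and the identity
$\langle w\times dX,v\rangle=\langle v\times w,dX\rangle$, the variable
$\langle u(\eps e)-u(0),v\rangle$ is the final value of a continuous martingale
with final bracket $\mu(\varphi_v)$, where
\[
\varphi_v(\xi)=\frac{U^2}{\ell^2}\int_0^T f_{\eps/\ell,v}(-X_t/\ell)\,dt .
\]
For a continuous square integrable martingale $M$ with $M_0=0$, the
Burkholder--Davis--Gundy and Doob inequalities give
$E[M_1^{2n}]\asymp E[\langle M\rangle_1^n]$, with constants depending only on
$n$ \cite[Chapters II and IV]{RY}. Together with Lemma \ref{poisson} this
yields
\begin{equation}\label{reduction}
E\big[\langle u(\eps e)-u(0),v\rangle^{p}\big]
\asymp\nu(\varphi_v^n)+\nu(\varphi_v)^n .
\end{equation}

Put $A_t(f)=\int_0^tf(X_s)\,ds$. The map
$X\mapsto(-X_{\ell^2s}/\ell)_{s\ge0}$ sends $\W$ to $\ell^3\W$, the factor
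$\ell^3$ coming from the starting point. Therefore
\begin{equation}\label{scaling}
\nu(\varphi_v^k)
=\gamma\Big[U^{2k}\ell^3\,\W\big[A_{T/\ell^2}(f_{\eps/\ell,v})^k\big]\Big].
\end{equation}
Since $T/\ell^2\ge1$, Lemma \ref{kac} of the next section applies. It bounds
the inner integral from both sides by $T/\ell^2$ times the $k$-th power of a
norm of $f_{\eps/\ell,v}$. It remains to estimate these norms.

\subsection{Lower bound}

\begin{lemma}\label{lower}
There are $r,c>0$ such that
$\int_{B_r}f_{\lambda,e}\ge c(1\wedge\lambda)^2$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $H=e\times K$, so that $\|H\|_{L^2(B_1)}=\kappa>0$ by \eqref{nonzero}. By
\eqref{decay} there is $R>0$ such that
$\|H(\cdot+se)\|_{L^2(B_1)}\le\kappa/2$ for all $s\ge R$. Let
$N=\lceil R/\lambda\rceil$, and split the translation by $N\lambda e$ into $N$
equal steps. Since $(N-1)\lambda<R\le N\lambda$, the triangle inequality gives
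\[
\frac\kappa2\le\|H(\cdot+N\lambda e)-H\|_{L^2(B_1)}
\le N\,\|H(\cdot+\lambda e)-H\|_{L^2(B_{R+1})}.
\]
As $N\le(R+1)/(1\wedge\lambda)$, the claim follows with $r=R+1$.
\end{proof}

By \eqref{scaling} and Lemmas \ref{lower} and \ref{kac},
\[
\nu(\varphi_e^k)\ge c\,\gamma\Big[U^{2k}\ell^3\,\frac T{\ell^2}
\Big(1\wedge\frac\eps\ell\Big)^{2k}\Big]=c\,G_{2k}(\eps).
\]
Inserting this in \eqref{reduction}, with $v=e$, proves the lower bound of the
theorem.

\begin{remark}
The explicit computation used for the lower bound in \cite{FG} requires
$\int\rho\ne0$ and $\eps>\ell$. Lemma \ref{lower} needs neither restriction.
\end{remark}

\subsection{Upper bound}

\begin{lemma}\label{upper}
There is $C$ such that
$\|f_{\lambda,v}\|_1+\|f_{\lambda,v}\|_\infty\le C(1\wedge\lambda)^2$ for all
$\lambda>0$ and all unit vectors $v$.
\end{lemma}

\begin{proof}
For $q=2$ and $q=\infty$ we have
\[
\|K(\cdot+\lambda e)-K\|_q\le\big(2\|K\|_q\big)\wedge
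\big(\lambda\|\nabla K\|_q\big),
\]
and the norms on the right are finite by \eqref{decay}.
\end{proof}

By \eqref{scaling} and Lemmas \ref{upper} and \ref{kac}, we get
$\nu(\varphi_v^k)\le C\,G_{2k}(\eps)$. Insert this in \eqref{reduction}, let
$v$ run through an orthonormal basis $v_1,v_2,v_3$, and use
$|w|^{2n}\le3^{n-1}\sum_i\langle w,v_i\rangle^{2n}$. This proves the upper
bound of the theorem. \hfill$\square$

\section{An auxiliary result on occupation integrals}\label{secaux}

\begin{lemma}\label{kac}
For every integer $k\ge1$ and every $r>0$ there is $c_{k,r}>0$ such that, for
all bounded integrable Borel functions $f\ge0$ on $\R^3$ and all $t\ge1$,
\[
c_{k,r}\,t\Big(\int_{B_r}f\Big)^k\le\W\big[A_t(f)^k\big]
\le k!\,t\,\big(\|f\|_1+\|f\|_\infty\big)^k .
\]
\end{lemma}

\begin{proof}
Write $A_t=A_t(f)$ and $m_k(t,y)=\W_y[A_t^k]$, with $m_0=1$. Let
$q_s(y)=(2\pi s)^{-3/2}\exp(-|y|^2/2s)$. Along each path,
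\[
A_t^k=k\int_0^tf(X_s)(A_t-A_s)^{k-1}ds .
\]
The Markov property at time $s$ turns this into Kac's recursion
\begin{equation}\label{rec}
m_k(t,y)=k\int_0^t\!\!\int q_s(y-w)f(w)\,m_{k-1}(t-s,w)\,dw\,ds .
\end{equation}
Integration in $y$ removes the heat kernel:
\begin{equation}\label{identity}
\W[A_t^k]=k\int_0^t\!\!\int f(w)\,m_{k-1}(s,w)\,dw\,ds .
\end{equation}

For the lower bound, let $w\in B_r$ and $s\ge1/2$. By Jensen's inequality,
\[
m_{k-1}(s,w)\ge m_1(\tfrac12,w)^{k-1}\ge\Big(c_r\int_{B_r}f\Big)^{k-1},
\qquad c_r=\int_0^{1/2}\min_{|y|\le2r}q_\sigma(y)\,d\sigma>0 .
\]
It suffices to restrict \eqref{identity} to $w\in B_r$ and $s\in[t/2,t]$.

For the upper bound, let $F=\|f\|_1+\|f\|_\infty$. Splitting the time integral
at $s=1$, we find that for every $y$
\[
\int_0^\infty\!\!\int q_s(y-w)f(w)\,dw\,ds
\le\|f\|_\infty+\|f\|_1\int_1^\infty(2\pi s)^{-3/2}ds\le F .
\]
By induction, \eqref{rec} gives $m_j\le j!\,F^j$ for all $j\ge0$. Then
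\eqref{identity} gives $\W[A_t^k]\le k!\,t\,\|f\|_1F^{k-1}\le k!\,t\,F^k$.
\end{proof}

\end{document}
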